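\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Proposition}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large{\bf Completeness of the general helicities}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\section*{Abstract}
Two divergence-free fields frozen into a three dimensional incompressible
flow generate a Lie algebra of relabelling symmetries, and the mutual
helicities of their iterated commutators are constants of motion.
We prove that these constants form a complete system of invariants.
For an open and dense set of smooth pairs on a closed manifold, they
determine the pair up to a volume preserving diffeomorphism, among all
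pairs on all compact three-manifolds of the same volume.
A corresponding statement holds in the interior of a bounded domain.
No finite number of continuous invariants has this property.
The law of general helicity conservation thereby acquires a converse:
a generic pair which evolves with constant helicities is frozen into a
unique incompressible flow.

\section{Introduction}

The vorticity of an ideal fluid and the magnetic field in a perfect
conductor are frozen into the flow. In an incompressible fluid each such
field is an infinitesimal particle relabelling symmetry, and its helicity
is conserved \cite{moffatt},\cite{ak}. The commutator of two frozen-in
fields is again frozen-in \cite{ty}, so that two fields give rise to
infinitely many helicities. G\"umral \cite{gumral} used a symplectic
structure on the time-extended domain to construct a hierarchy
$[\dots[[B,U],U],\dots]$ of this kind. He attached to it the laws of
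general vorticity and general helicity conservation. His result says that
these quantities are conserved, and leaves open how much they determine.

Later work has gone in two directions. Anco and Webb \cite{aw} obtained
hierarchies of advected invariants which are complete in the sense that no
further ones can be generated from the basic ones. On the side of
uniqueness, every sufficiently regular invariant of one exact field is a
function of its helicity \cite{ept},\cite{kud},\cite{kpy}. Every regular
Casimir of magnetohydrodynamics is a function of the magnetic and cross
helicities \cite{kpy2}, and the local conservation laws of the Euler
equations are the classical ones \cite{shev}. These few integrals do not
separate orbits: other dynamical invariants vary on the level sets of
helicity \cite{cct}. Complete invariants of generic vorticity fields are
known in two dimensions \cite{ikm}. We know of no earlier system of
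helicity integrals that separates generic orbits in three dimensions.

In this work we show that for {\it two} frozen-in fields the general
helicities are such a system, once all commutators of the two fields are
admitted.

\subsection{Summary and content}

The invariants are the countably many numbers
\[
  \int_D ({\bf P}\times{\bf Q})\cdot{\bf R}\;d^3x ,
\]
where $P,Q,R$ are the fields $B,U$ or their iterated commutators.
The main result is proposition(\ref{main}). It says that a generic pair
has the least volume among all pairs with the same invariants, and that
any pair attaining this volume is a relabelling of it. Nothing is assumed
about the competing pair or about the topology of its domain. The fields
need only be smooth.

Section(\ref{frozen}) fixes the setting. In section(\ref{symmetry}) we
describe a point by the symmetries which vanish there, and prove that our
hypothesis is generic. In section(\ref{operators}) we build, out of
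commutators alone, operators which act on jets with a Wronskian as
eigenvalue. Functions of these operators replace the cut-off functions
that a Lie algebra does not have. In section(\ref{complete}) they turn the
equality of integrals into a pointwise sum rule, from which completeness
follows. Section(\ref{demo}) contains the converse of the conservation law
and examples showing that the hypotheses are needed.

\section{Frozen fields in three dimensions} \label{frozen}

Let $D$ be a compact three-manifold with a volume form $\mu$, and let
$|\mu|$ be the associated positive measure. $D$ may have a boundary and
need not be connected. By a {\it field} we mean a smooth divergence-free
vector field tangent to $\partial D$. A field $B$ is frozen into the flow
$g_t$ of a time-dependent field $v$ if
\begin{equation}
  \partial_t B+[v,B]=0 ,\qquad\mbox{that is,}\qquad B_t=(g_t)_*B_0 .
  \label{froz}
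\end{equation}

A {\it configuration} of a real Lie algebra $\ff$ consists of $(D,\mu)$ and
a homomorphism from $\ff$ to the fields on $D$. We use the same letter for
an element of $\ff$ and its field. A pair $(B,U)$ is the same thing as a
configuration of the free Lie algebra on two letters. The {\it general
helicities} of a configuration are
\begin{equation}
  H(P,Q,R)=\int_D\mu(P,Q,R)\,|\mu| ,\qquad P,Q,R\in\ff . \label{hel}
\end{equation}
In vector notation $\nabla\times({\bf P}\times{\bf Q})=[Q,P]$. So
Eq.(\ref{hel}) is the mutual helicity of $[Q,P]$ and $R$, computed with the
potential ${\bf P}\times{\bf Q}$ used in Ref.\cite{gumral}. It is unchanged
by diffeomorphisms preserving $\mu$, and is therefore conserved when the
generators satisfy Eq.(\ref{froz}).

\subsection{Full points}

A chart $(u_1,u_2,u_3)$ is {\it unimodular} if
$\mu=du_1\wedge du_2\wedge du_3$. Let $\fs^d$ be the space of
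divergence-free polynomial vector fields which are homogeneous of degree
$d$. We give a homogeneous vector field of degree $d$ the {\it weight}
$d-1$, so that weights add under the bracket. Each $\fs^d$ is an
irreducible module over $\fs^1=\mathfrak{sl}_3$, also after
complexification. In a unimodular chart centred at $p$, the two-jet of a
field lies in
\[
  J=\fs^0\oplus\fs^1\oplus\fs^2 ,\qquad \dim J=3+8+15=26 .
\]
The point $p$ is {\it full} if the two-jets at $p$ of the elements of $\ff$
exhaust $J$. The full points form an open subset $D_*$ of the interior.

At a full point, $\ff$ realizes all divergence-free jets of every order.
Indeed, the leading terms at $p$ of the elements of $\ff$ span a graded
subalgebra of $\bigoplus\fs^d$ containing $J$. If it contains $\fs^d$,
$d\geq2$, it contains
$[u_1^2\partial_2,u_2^d\partial_3]=d\,u_1^2u_2^{d-1}\partial_3\ne0$,
and hence $\fs^{d+1}$ by irreducibility. Any jet can now be matched degree
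by degree.

Put $\ff_p=\{P\in\ff:P(p)=0\}$. We call a configuration {\it almost rich}
if $D_*$ has full measure and $\ff_p\neq\ff_q$ for distinct $p,q\in D_*$.
We call it {\it rich} if, in addition, $D_*$ is the whole interior of $D$.

\subsection{Wronskians}

Fix a basis $e=(e_1,\dots,e_{26})$ of $J$ consisting of homogeneous fields.
Its total weight is $-3+0+15=12$. For $x=(x_1,\dots,x_{26})\in\ff^{26}$ let
$W(x)(p)$ be the determinant, in this basis, of the two-jets of the $x_i$
at $p$. A change of unimodular chart acts on $J$ by a block triangular
matrix whose diagonal blocks are representations of $SL_3$. Its determinant
is one, so $W(x)$ is a well defined smooth function on $D$. For
$y=(y_1,y_2,y_3)\in\ff^3$ and $\xi=(x,y)$ put
\begin{equation}
  \epsilon(y)=\mu(y_1,y_2,y_3),\qquad f_\xi=W(x)\,\epsilon(y)^4 .
  \label{fxi}
\end{equation}
Replacing $\mu$ by $t^3\mu$, $t\neq0$, replaces the chart $u$ by $tu$.
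This multiplies $W$ by $t^{-12}$ and $\epsilon$ by $t^3$. Hence {\it
$f_\xi$ does not change when $\mu$ is multiplied by a nonzero constant}.
A point $p$ is full if and only if $f_\xi(p)\neq0$ for some $\xi$.

\section{Symmetries} \label{symmetry}

\subsection{Twin points}

Call $q$ a {\it twin} of the full point $p$ if $\ff_q=\ff_p$. In particular
$p$ is its own twin. For twins, $P(p)\mapsto P(q)$ is a well defined linear
isomorphism of the tangent spaces. Its determinant is
\[
  c(p,q)=\epsilon(y)(q)/\epsilon(y)(p)\neq0 ,
\]
where $y$ is any triple which is independent at $p$. The description of
points by subalgebras goes back to Ref.\cite{sp}. The first item below is a
form of the uniqueness theorem for transitive Lie algebras \cite{gs}; we
include a proof.

\begin{theorem} \label{twins}
Let $p$ be a full point.

(1) If $q$ is a twin of $p$, there is a diffeomorphism $\chi$ between
neighbourhoods of $p$ and $q$, with $\chi(p)=q$, such that $\chi^*P-P$, for
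all $P\in\ff$, and $\chi^*\mu-c(p,q)\mu$ vanish to infinite order at $p$.
In particular $q$ is full, and $f_\xi(q)=f_\xi(p)$ for all $\xi$.

(2) If $p'$ and $q'$ are twins in these neighbourhoods of $p$ and $q$
respectively, then $q'=\chi(p')$, and $d\chi$ takes $P(p')$ to $P(q')$ for
all $P\in\ff$.

(3) If $q$ is not a twin of $p$, there is a $\xi$ with $f_\xi(p)=1$ and
$f_\xi(q)=0$.

(4) The point $p$ has finitely many twins.
\end{theorem}

\pf Choose $y_1,y_2,y_3\in\ff$ independent at $p$, and hence at $q$. The
point $q$ is interior, because fields are tangent to the boundary. On the
open set where $\epsilon(y)\neq0$ write $P=\sum P^iy_i$, and let
$\mathcal O$ be the algebra of functions generated by all the $P^i$. If
$p',q'$ are twins in this set, then $P-\sum P^i(p')y_i$ vanishes at $p'$
and therefore at $q'$. So every function in $\mathcal O$ takes the same
value at $p'$ and $q'$. The identity
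\[
  y_j(P^l)=[y_j,P]^l-\sum_iP^i\,[y_j,y_i]^l
\]
shows that $\mathcal O$ is stable under the $y_j$, and thus under all of
$\ff$.

Elements of $\ff_p$ have arbitrary traceless linear part at $p$. Hence
$\mathcal O$ contains a chart $b=(b^1,b^2,b^3)$ near $p$. The function
$\Delta=\det(y_j(b^i))$ lies in $\mathcal O$, so $b$ is a chart near $q$ as
well. Define $\chi$ by $b\circ\chi=b$. The derivations
$\partial/\partial b^i$ are combinations of the $y_j$ with coefficients in
$\mathcal O[1/\Delta]$, and they preserve this ring. Therefore the
components $P(b^i)$ have the same Taylor series in $b$ at $p$ and at $q$.
Write $\mu=\rho\,db^1\wedge db^2\wedge db^3$. The equations
$y_j(\log|\rho|)=-\sum_i\partial\,y_j(b^i)/\partial b^i$ determine the
Taylor series of $\rho$ up to a constant factor, which must be $c(p,q)$.
This proves (1), since $f_\xi$ is insensitive to that factor. Item (2)
holds because $b^i$ and $P(b^i)$ belong to $\mathcal O$.

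The subspace $\ff_p$ has codimension three, and $\ff_q$ has codimension at
most three. If they differ, there is a $y_1\in\ff_q\setminus\ff_p$.
Complete it to a triple $y$ independent at $p$, and choose $x$ with
$f_\xi(p)=1$. This proves (3). By (1) and (3), the set of twins of $p$ is
$\{q: f_\xi(q)=f_\xi(p)\mbox{ for all }\xi\}$, which is closed. It is
discrete by (2), and hence finite. \eop

\subsection{Generic pairs}

The next statement is proved by transversality, as in the genericity
theorems of control theory \cite{lobry},\cite{abs}. Let $\mathcal X$ be the
space of all fields on $D$ with the $C^\infty$ topology. If $D$ is closed,
$\mathcal X$ may also be taken to be the space of exact fields.

\begin{theorem} \label{generic}
The rich pairs $(B,U)$ contain a residual subset of
$\mathcal X\times\mathcal X$. If $D$ is closed, they form an open and dense
set.
\end{theorem}

\pf Let $p\neq q$ be interior points at which $B$ does not vanish. The
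two-jets at $p$ and $q$ of the fields
\[
  Z_j=(\ad B)^{3j}U ,\qquad j=0,\dots,57,
\]
form a $52\times58$ matrix which depends linearly on $U$. We claim that
every matrix occurs. In a unimodular flow box at $p$ we have
$B=\partial_1$, and the two-jet of $Z_j$ is obtained by applying
$\partial_1^{3j}$ to the Taylor terms of $U$ of degrees $3j,3j+1,3j+2$. The
map $\partial_1:\fs^{d+1}\to\fs^d$ is onto, a preimage of $Z$ being
\[
  \int_0^{u_1}Z\,du_1-\Big(\int_0^{u_2}Z^1(0,s,u_3)\,ds\Big)\partial_2 .
\]
By cutting off a vector potential, any divergence-free polynomial is
realized near $p$ by an exact field supported in a small ball. The same is
true at $q$, and the claim follows.

Let $K$ be a compact set of pairs of distinct interior points, and let
$\eta>0$. Consider the set of $(B,U)$ for which the matrix has rank less
than $52$ at some $(p,q)\in K$ with $|B(p)|,|B(q)|\geq\eta$, the norm being
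taken in any fixed metric. This set is closed. Fix $B$. By compactness
there is a finite dimensional space $\mathcal Y\subset\mathcal X$ which is
mapped onto the matrices at all such $(p,q)$, and hence at all nearby
ones. The matrices of deficient rank form a finite union of submanifolds of
codimension at least $7$, whereas $(p,q)$ varies in six dimensions. So for
almost every $Y\in\mathcal Y$ the pair $(B,U+Y)$ lies outside our closed
set, which is therefore nowhere dense. Countably many $K$ and $\eta$
suffice. The same argument, with codimension $6$ against dimension $3$,
shows that the pairs with a common interior zero form a meagre set.

Apply this to $(B,U)$, $(U,B)$ and $(B+U,U)$, and discard the exceptional
sets. At each interior point at most one of $B,U,B+U$ vanishes. So at any
two interior points one of the three is nonzero at both. The two-jets of
$\ff$ at these two points then fill $J\oplus J$, and the pair is rich.

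Now let $D$ be closed and the pair rich. Choose $P_1,\dots,P_n\in\ff$ whose
two-jets span $J$ at every point, and define a map into a Grassmannian by
\begin{equation}
  \gamma(p)=\Big\{\lambda\in\mathbb R^n:\sum\lambda_iP_i(p)=0\Big\} .
  \label{gamma}
\end{equation}
Its derivative in a direction $w$ is, up to sign, the map which sends
$\lambda\in\gamma(p)$ to the derivative of $\sum\lambda_iP_i$ at $p$ along
$w$. This is nonzero for $w\ne0$, so $\gamma$ is an immersion and separates
nearby points. By compactness, adding finitely many $P_i$ makes $\gamma$ an
embedding. The spanning property and the embedding property both survive
small perturbations of $(B,U)$, and together they imply richness. \eop

\section{Invariant operators} \label{operators}

The helicities give access to brackets, but not to products of a field
with a function. We look for a substitute for multiplication by $f_\xi$.
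The idea of extracting Wronskians from alternating polynomials in vector
fields is due to Razmyslov \cite{raz}; see also Ref.\cite{dzh}.
Multiplication by a function does not preserve the divergence-free
condition, so we let our operators act on several fields at once.

\subsection{Balanced operators}

Regard $x_1,\dots,x_{26},y_1,y_2,y_3$ as letters. A word $\omega$ in these
letters, possibly empty, stands for the composition of the corresponding
operators $\ad$. Let $\mathcal A_k$ be the complex vector space with basis
\[
  \sigma\circ(\omega_1\otimes\dots\otimes\omega_k),
\]
where $\sigma$ is a permutation of the $k$ factors. When fields $\xi=(x,y)$
are substituted for the letters, $T\in\mathcal A_k$ becomes an operator
$T(\xi)$ on $k$-fold tensor products of vector fields.

The group $GL_{26}\times GL_3$ acts on $\mathcal A_k$ by linear
substitutions of the $x_i$ and of the $y_j$. We say that $T$ is {\it
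balanced of level $a$} if a substitution $(G,G')$ multiplies it by
$(\det G)^a(\det G')^{4a}$. Such a $T$ has degree $a$ in each $x_i$ and
degree $4a$ in each $y_j$. Put $\partial=(\partial_1,\partial_2,\partial_3)$.
Then
\[
  T_0=T(e,\partial)
\]
has weight $12a-12a=0$, that is, it preserves the total degree of a
polynomial tensor. In particular it acts on $V^{\otimes k}$, where
$V=\mathbb C^3$ is the space of constant fields.

\begin{theorem} \label{balanced}
For some $k,a\geq1$ there is a balanced $T\in\mathcal A_k$ of level $a$
such that $T_0$ has the eigenvalue $1$ on $V^{\otimes k}$.
\end{theorem}

\pf In this proof $J$ is complexified. For $x\in J^{26}$, $y\in V^3$ and a
word $\omega$, let $M(\omega)$ be the matrix of the map
$w\mapsto(\omega w)(0)$ on $V$. Define a polynomial $\tr T$ in $(x,y)$ by
sending $\sigma\circ(\omega_1\otimes\dots\otimes\omega_k)$ to the trace of
$\sigma\circ(M(\omega_1)\otimes\dots\otimes M(\omega_k))$. This trace is a
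product, over the cycles of $\sigma$, of traces of products of the
$M(\omega_i)$. Let $\mathcal R$ be the algebra generated by all traces of
products of the matrices $M(\omega)$. Padding with empty words shows that
every element of $\mathcal R$ is $\tr T$ for some $k$ and some
$T\in\mathcal A_k$. We shall find $W^a\epsilon^{4a}$ in $\mathcal R$.

For $X\in J$ let $\nabla X(0)$ be its Jacobian matrix at the origin. For
$w\in V$ let $C_X(w)$ be the Jacobian matrix of $\partial_wX$. From
$[X,w]=-\partial_wX$ one finds, for $X,Y\in J$,
\begin{gather*}
  M(X)=-\nabla X(0),\qquad M(wX)-M(Xw)=-C_X(w),\\
  M(X)M(Y)-M(XY)=C_Y(X(0)).
\end{gather*}
Let $\mathcal B_1,\mathcal B_2,\mathcal B_3$ be the spaces of multilinear
forms on $J$ spanned respectively by
\[
  \tr\big(\nabla X(0)\nabla Y(0)\big),\qquad
  \tr\big(C_X(\partial_i)C_Y(\partial_j)\big),\qquad
  \tr\big(C_X(Z(0))C_Y(\partial_j)\big).
\]
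The value of any of these forms on any choice of the $x_l$ is the
restriction to $y=\partial$ of an element of $\mathcal R$. Each
$\mathcal B_i$ is stable under linear changes of coordinates. Each is
nonzero, since the field
\begin{equation}
  \kappa=\tfrac12u_1^2\,\partial_1-u_1u_2\,\partial_2\in\fs^2 \label{kappa}
\end{equation}
has $C_\kappa(\partial_1)=\operatorname{diag}(1,-1,0)$. Moreover, each
argument of a form enters through just one of its homogeneous components.
The numbers of arguments entering through $\fs^0,\fs^1,\fs^2$ are $(0,2,0)$
for $\mathcal B_1$, $(0,0,2)$ for $\mathcal B_2$ and $(1,0,2)$ for
$\mathcal B_3$.

Give $J$ an $SU(3)$-invariant Hermitian product, and give multilinear forms
the induced product. In each $\mathcal B_i$ take an orthogonal basis of
forms of equal norm, whose squared norms add up to $t_i$, where
$(t_1,t_2,t_3)=(4,9/2,3)$. Let $\beta$ be the list of all these forms. It
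is a nonzero vector in a direct sum of spaces of multilinear forms, on
which $GL(J)$ acts by pull-back. For $L\in\operatorname{End}J$, acting
infinitesimally, $\langle L\beta,\beta\rangle$ is the sum over $i$ of
$t_i/\dim\mathcal B_i$ times the trace of the compression of $L$ to
$\mathcal B_i$. It is therefore unchanged when $L$ is averaged over
conjugation by $SU(3)$. By Schur's lemma the average is a scalar
$\lambda_d$ on each $\fs^d$. Hence
\[
  \langle L\beta,\beta\rangle
  =4\cdot2\lambda_1+\tfrac92\cdot2\lambda_2+3(\lambda_0+2\lambda_2)
  =3\lambda_0+8\lambda_1+15\lambda_2=\tr L .
\]
So $\beta$ is a critical point of the norm on its $SL(J)$-orbit.

The Kempf--Ness theorem \cite{kn} says that such an orbit is closed. Since
invariants separate disjoint closed orbits, there is an $SL(J)$-invariant
polynomial $I$ with $I(0)=0$ and $I(\beta)\neq0$. Pass to a component of
$I$ which is homogeneous under the scalars in $GL(J)$, and normalize it.
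Then $I(G^*\beta)=(\det G)^a$ for all $G\in\operatorname{End}J$, with an
integer $a\geq1$. Take for $G$ the map $e_i\mapsto x_i$. The coordinates of
$G^*\beta$ are values of our forms on the $x_i$. We obtain
$\Theta\in\mathcal R$ with $\Theta(x,\partial)=W(x)^a$.

Both $\Theta$ and $W\epsilon^4$ are invariant under linear changes of
coordinates applied to $x$ and $y$ together. Such a change takes any basis
$y$ of $V$ to $\partial$. Hence $\Theta=W^a\epsilon^{4a}$ identically. The
map $T\mapsto\tr T$ commutes with substitutions of the letters, and the
homogeneous parts of $\mathcal A_k$ are completely reducible. So
$\Theta=\tr T$ for a balanced $T$ of level $a$. The trace of $T_0$ on
$V^{\otimes k}$ is $\Theta(e,\partial)=1$. Thus $T_0$ has a nonzero
eigenvalue there, and we divide $T$ by it. \eop

We fix such $k$, $a$ and $T$ for the rest of the paper.

\subsection{Action on jets}

Fix an integer $\delta\geq0$. For $q\in D$ let $E_q$ be the space of
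complex $\delta$-jets, at the point $(q,\dots,q)\in D^k$, of sections of the
external tensor product of $k$ copies of $TD$. These spaces form a vector
bundle $E$ over $D$, of rank $n$ say, which is filtered by the order of
vanishing. A unimodular chart centred at $q$ identifies the graded pieces
of $E_q$ with the homogeneous polynomial tensors of total degree
$0,\dots,\delta$. The piece of degree zero is the quotient $V^{\otimes k}$.
Let $\Lambda\ni1$ be the finite set of eigenvalues of $T_0$ on these
pieces.

Each $w\in\ff^{\otimes k}\otimes\mathbb C$ defines a section $j(w)$ of $E$.
Let $\mathcal M$ be the uniform closure of the space of all these sections.

For a complex $n\times n$ matrix $S$ and $\phi\in C_c^\infty(0,\infty)$ put
\begin{equation}
  \phi(S)=\sum_{\lambda>0}\;\sum_{l<n}\frac{\phi^{(l)}(\lambda)}{l!}
  (S-\lambda)^l\,\Pi_\lambda . \label{calc}
\end{equation}
Here $\lambda$ runs over the positive real eigenvalues of $S$, and
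$\Pi_\lambda$ is the spectral projector onto the generalized eigenspace.

\begin{theorem} \label{local}
Let $\xi\in\ff^{26}\times\ff^3$.

(1) $T(\xi)$ induces a smooth endomorphism $T_\xi$ of $E$, which preserves
the filtration and acts on the graded pieces of $E_q$ as
$f_\xi(q)^a\,T_0$. Its eigenvalues are $\lambda f_\xi^a$,
$\lambda\in\Lambda$.

(2) For every $\phi\in C_c^\infty(0,\infty)$, the endomorphism
$\phi(T_\xi)$, defined pointwise by Eq.(\ref{calc}), preserves
$\mathcal M$.
\end{theorem}

\pf Expand in a unimodular chart centred at $q$, and suppose first that
$f_\xi(q)\neq0$. Since $T$ is balanced, a linear substitution takes out the
factor $f_\xi(q)^a$ and reduces us to
\[
  x_i=e_i+O(|u|^3),\qquad y_j=\partial_j+O(|u|).
\]
Each remainder has greater weight than the term before it. Hence
$T(\xi)$ equals $f_\xi(q)^aT_0$ plus terms of positive weight. In each
degree this is a polynomial identity in finitely many Taylor coefficients
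of the divergence-free fields $x_i,y_j$. It holds on a dense set, and so it
holds also when $f_\xi(q)=0$. Thus $T(\xi)$ does not lower the order of
vanishing at $(q,\dots,q)$. It acts on $E_q$ by a matrix which is
polynomial in the jets of $\xi$ at $q$. This proves (1).

Since $T_\xi\,j(w)=j(T(\xi)w)$, every uniform limit of polynomials in
$T_\xi$ preserves $\mathcal M$. We show that $\phi(T_\xi)$ is such a limit,
using the formula of Dyn'kin and of Helffer and Sj\"ostrand
\cite{dyn},\cite{hs}. The function $f_\xi$ is real and bounded. So all the
spectra lie in a finite union $\Gamma\subset\mathbb C$ of segments through
the origin. As $\Gamma$ is star-shaped, Runge's theorem and the Cauchy
integral show that $(z-T_\xi)^{-1}$ is a uniform limit of polynomials in
$T_\xi$ for each $z\notin\Gamma$. Put
\[
  \tilde\phi(s+it)=\theta(t)\sum_{l\leq n}\phi^{(l)}(s)\frac{(it)^l}{l!} .
\]
Here $\theta$ equals $1$ near $0$, and its support is so small that
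$\operatorname{dist}(z,\Gamma)\geq|t|$ for $z=s+it$ in the support of
$\tilde\phi$. On this support $\bar\partial\tilde\phi=O(|t|^n)$, while
Cramer's rule gives $(z-T_\xi)^{-1}=O(|t|^{-n})$ uniformly on $D$. So
\[
  -\frac1\pi\int\bar\partial\tilde\phi(z)\,(z-T_\xi)^{-1}\,ds\,dt
\]
is a uniform limit of polynomials in $T_\xi$. At each point of $D$ expand
the resolvent as $\sum(T_\xi-\lambda)^l\Pi_\lambda(z-\lambda)^{-l-1}$, with
$l<n$. By Stokes' theorem outside a small disc about $\lambda$, the
integral $-\pi^{-1}\int\bar\partial\tilde\phi\,(z-\lambda)^{-l-1}ds\,dt$
equals $\phi^{(l)}(\lambda)/l!$ for $\lambda>0$. It vanishes for the other
eigenvalues. This gives Eq.(\ref{calc}). \eop

\section{Completeness of the conservation laws} \label{complete}

We first show that helicity can cancel only between twins.

\begin{theorem} \label{sumrule}
Suppose that all general helicities of a configuration vanish. Then at
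every full point $p$
\begin{equation}
  \sum_q c(p,q)\,|c(p,q)|=0 , \label{sum}
\end{equation}
where $q$ runs over the twins of $p$, including $p$ itself.
\end{theorem}

\pf {\it Step 1: a bracket which detects the eigenvector.}
Fix a unimodular chart at $p$ and a vector $\nu\in V^{\otimes k}$ with
$T_0\nu=\nu\neq0$. Let $(j_1,\dots,j_k)$ be the index of a nonzero
component of $\nu$. Every matrix unit on $V$ is a product of operators
$\ad X$ with $X\in\fs^1$. Let $L_i$ be such a product which sends
$\partial_{j_i}$ to $\partial_1$ and the other two $\partial_j$ to zero.
With $\kappa$ as in Eq.(\ref{kappa}) put $w*w'=[w,[w',\kappa]]$, so that
$\partial_1*\partial_1=\partial_1$. Define
\[
  \Phi(w_1,\dots,w_k)=L_1w_1*(L_2w_2*(\dots*L_kw_k)).
\]
In this expression replace $\kappa$ and the linear fields by elements of
$\ff$ with the same two-jets at $p$. Then $\Phi$ maps $\ff^{\otimes k}$
into $\ff$.

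The leading terms of the auxiliary fields have total weight $k-1$. Every
term of $w_i$ has weight at least $-1$, and the value of $\Phi$ at $p$ is
its term of weight $-1$. So only leading terms contribute, and
$\Phi(w_1,\dots,w_k)(p)=\prod_iw_i^{j_i}(p)\,\partial_1$. Take for $\delta$
the total order of the multilinear differential operator $\Phi$. Then
$\Phi$ is given by a bundle map $E\to TD\otimes\mathbb C$, denoted by the
same letter. At $p$ this map factors through $V^{\otimes k}$ and does not
annihilate $\nu$. By hypothesis and continuity,
\begin{equation}
  \int_D\mu(\Phi s,Q,R)\,|\mu|=0\qquad
  \mbox{for } s\in\mathcal M,\ Q,R\in\ff . \label{zero}
\end{equation}

{\it Step 2: coordinates.}
Choose $\xi=(x,y)$ with $f_\xi(p)=1$. Adding an element of $\ff_p$ to $y_1$
leaves $f_\xi(p)$ unchanged, and changes $df_\xi(p)$ by an arbitrary
covector. So there are $\xi_1,\xi_2,\xi_3$ such that the functions
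$\zeta^i=f_{\xi_i}^a$ form a chart $\zeta$ at $p$, with
$\zeta(p)={\bf 1}=(1,1,1)$. By proposition(\ref{twins}), $\zeta$ is a chart
with the value ${\bf 1}$ at each of the finitely many twins $q$. Choose
disjoint open neighbourhoods $N_q$ of the twins which $\zeta$ maps
diffeomorphically onto $I^3$. Here $I\subset(0,\infty)$ is an open interval
about $1$, so small that $\lambda I\cap I=\emptyset$ for all
$\lambda\in\Lambda\setminus\{1\}$.

{\it Step 3: localization.}
Take $\psi\in C_c^\infty(I)$ equal to $1$ near $1$. For a point $r$ outside
$\bigcup N_q$, proposition(\ref{twins}) gives a $\xi$ with $f_\xi(p)=1$ and
$f_\xi(r)=0$. Then $\psi(T_\xi)$ vanishes near $r$. Near each twin of $p$
it is the smooth spectral projector of $T_\xi$ for the eigenvalue
$f_\xi^a$. By compactness, some finite product $\Psi$ of these
endomorphisms vanishes outside $\bigcup N_q$.

Choose $w\in\ff^{\otimes k}\otimes\mathbb C$ whose value at $p$ is $\nu$.
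Let $\phi(\zeta)=\phi_1(\zeta^1)\phi_2(\zeta^2)\phi_3(\zeta^3)$, where the
$\phi_i$ are smooth and supported sufficiently close to $1$. By
proposition(\ref{local}),
\[
  s=\phi_1(T_{\xi_1})\,\phi_2(T_{\xi_2})\,\phi_3(T_{\xi_3})\,\Psi\,j(w)
  \in\mathcal M .
\]
On $N_q$ the only eigenvalue of $T_{\xi_i}$ lying in $I$ is $\zeta^i$. Call
its spectral projector $\Pi_i$. Then $s$ is supported in small
neighbourhoods of the twins, and Eq.(\ref{calc}) gives there a finite sum
\[
  \Phi s=\sum_\alpha(\partial^\alpha\phi)(\zeta)\,K_\alpha ,\qquad
  K_0=\Phi\,\Pi_1\Pi_2\Pi_3\Psi\,j(w).
\]
The $K_\alpha$ are smooth complex vector fields which do not depend on
$\phi$. At $p$, each of the projectors in $K_0$ acts on the quotient
$V^{\otimes k}$ as the spectral projector of $T_0$ for the eigenvalue $1$.
So each of them fixes $\nu$, and $K_0(p)\neq0$.

{\it Step 4: comparison of the twins.}
On $N_q$ write $|\mu|=\rho_q\,d^3\zeta$, and define a function of $\zeta$
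near ${\bf 1}$ by
\[
  F_q=\sum_\alpha(-\partial)^\alpha\big[\rho_q\,\mu(K_\alpha,Q,R)\big].
\]
Integration by parts turns Eq.(\ref{zero}) into
$\int\phi\sum_qF_q\,d^3\zeta=0$. The products $\phi$ span a dense space of
test functions, so $\sum_qF_q=0$ near ${\bf 1}$.

The chart $\zeta$ and the fields $K_\alpha$ are obtained from finitely many
elements of $\ff$ and functions $f_\xi$. The operations used are
independent of coordinates: brackets, jets, algebraic operations, and
spectral projections, which are contour integrals of resolvents. By the
first item of proposition(\ref{twins}), the fields $K_\alpha,Q,R$ therefore
have the same Taylor series in $\zeta$ at $q$ as at $p$. The Taylor series
of $\mu$ and $\rho_q$ acquire the factors $c(p,q)$ and $|c(p,q)|$. Hence
the left side of Eq.(\ref{sum}), multiplied by the Taylor series of $F_p$
at ${\bf 1}$, is zero.

It remains to find $Q,R$ for which this Taylor series is not zero. We have
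$F_p=\mathcal D\,\mu(\cdot,Q,R)$, where $\mathcal D$ is the operator
$\vartheta\mapsto\sum(-\partial)^\alpha[\rho_p\vartheta(K_\alpha)]$ on
one-forms. Each Taylor coefficient of $F_p$ depends on finite jets of $Q$
and $R$. These are arbitrary divergence-free jets, because $p$ is full. In
a unimodular chart, for any function $b$, the divergence-free fields
\[
  Q=b\,\partial_2-\Big(\int_0^{u_3}\partial_2b\;du_3\Big)\partial_3 ,
  \qquad R=\partial_3
\]
give $\mu(\cdot,Q,R)=b\,du_1$, and similarly for $du_2$ and $du_3$. If the
Taylor series of $F_p$ always vanished, $\mathcal D$ would thus annihilate
every formal one-form at $p$. Its coefficients would be zero as formal
power series. So would those of its formal adjoint
$\phi\mapsto\rho_p\sum(\partial^\alpha\phi)K_\alpha$. This contradicts
$K_0(p)\neq0$. \eop

We come to the main result. Primes refer to a second configuration of the
same Lie algebra.

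\begin{theorem} \label{main}
Let a configuration on $(D,\mu)$ be almost rich. Let a configuration on
$(D',\mu')$ be arbitrary, except that
\[
  H'(P,Q,R)=H(P,Q,R)\qquad\mbox{for all }P,Q,R\in\ff .
\]
Then,

(1) $\vol D'\geq\vol D$.

(2) If the volumes are equal, the second configuration is almost rich, and
there is a unique diffeomorphism $g:D_*\to D'_*$ with $g^*\mu'=\mu$ and
$g_*P=P'$ for all $P\in\ff$.

(3) If, moreover, $D$ is closed and its configuration is rich, then $g$ is
a diffeomorphism of $D$ onto $D'$.
\end{theorem}

\pf Give the disjoint union of $D$ and $D'$ the volume form which is $\mu$
on $D$ and $-\mu'$ on $D'$. The general helicities of the union are
$H-H'=0$. A point $p\in D_*$ has no twin in $D$ other than itself, since
twins are full. If $c(p,q)$ is now computed with $\mu$ and $\mu'$,
proposition(\ref{sumrule}) reads
\[
  \sum_{q\in D',\ \ff_q=\ff_p}c(p,q)\,|c(p,q)|=1 .
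\]
In particular $p$ has a twin in $D'$, and
\begin{equation}
  \sum_q|c(p,q)|\;\geq\;\Big(\sum_qc(p,q)^2\Big)^{1/2}\;\geq\;1 .
  \label{ineq}
\end{equation}
The left side equals $1$ only if there is exactly one twin in $D'$, and
then $c(p,q)=1$.

Let $S\subset D'_*$ be the set of twins of points of $D_*$. Let
$\tau:S\to D_*$ be the surjection which sends a point to its unique twin in
$D$. Suppose that $q_i\in S$ converge to $q\in D'_*$. Any limit point $p$
of $\tau(q_i)$ satisfies $f_\xi(p)=f_\xi(q)$ for all $\xi$. Hence $p$ is
full and is a twin of $q$. This shows that $S$ is closed in $D'_*$ and that
$\tau$ is continuous.

By the second item of proposition(\ref{twins}), $\tau$ is locally the
restriction of a diffeomorphism $\chi^{-1}$, whose differential at each
$q\in S$ takes $P'(q)$ to $P(\tau q)$. Its Jacobian at $q$ is therefore
$1/c(\tau q,q)$. Divide $S$ into countably many Borel pieces on which
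$\tau$ is such a restriction, and change variables. With Eq.(\ref{ineq})
this gives
\begin{equation}
  \vol D'\;\geq\;\vol S=\int_{D_*}\sum_{q\in\tau^{-1}(p)}|c(p,q)|\;|\mu|
  \;\geq\;\vol D , \label{area}
\end{equation}
which is (1).

If the volumes are equal, $S$ has full measure in $D'$. It is dense and
closed in $D'_*$, so $S=D'_*$. Thus $\tau$ is a local diffeomorphism which
takes $P'$ to $P$. Equality in Eq.(\ref{area}) shows that almost every
fibre of $\tau$ is a single point. The set of points with at least two
preimages is open, and must therefore be empty. So $\tau$ is a
diffeomorphism, and $c=1$ everywhere. Distinct points of $D'_*$ are not
twins, since $\tau$ is injective. Put $g=\tau^{-1}$. Any map with the
stated properties sends points to their twins, so $g$ is unique. This
proves (2). In case (3), $D'_*=g(D)$ is compact and dense in $D'$, and
hence equal to $D'$. \eop

Propositions (\ref{generic}) and (\ref{main}) together say the following.
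On a closed manifold there is an open and dense set of pairs, each of
which is distinguished by its general helicities from every pair that is
not a relabelling of it. On a compact domain in $\mathbb R^3$ with smooth
boundary, two pairs in a residual set have the same general helicities if
and only if they are related by a volume preserving diffeomorphism of the
interior which preserves orientation.

\section{Demonstrations} \label{demo}

\subsection{From helicity to vorticity conservation}

In Ref.\cite{gumral} the conservation of helicities is deduced from the
frozen field equations. The implication can now be reversed.

\begin{theorem} \label{converse}
Let $D$ be closed, and let $(B_t,U_t)$ be a smooth family of pairs of
fields, defined on an interval about $t=0$ and rich at $t=0$. Its general
helicities are independent of $t$ if and only if there is a smooth
time-dependent field $v$ with
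\[
  \partial_tB+[v,B]=0,\qquad\partial_tU+[v,U]=0 .
\]
The field $v$ is then unique.
\end{theorem}

\pf Suppose that the helicities are constant. Proposition(\ref{main})
gives unique volume preserving diffeomorphisms $g_t$ which take $(B_0,U_0)$
to $(B_t,U_t)$, and $g_0$ is the identity. Choose $P_1,\dots,P_n$ so that
the map (\ref{gamma}) is an embedding $\gamma_0$ at $t=0$. Let $\gamma_t$
be defined by the same elements at time $t$. Then
$\gamma_t\circ g_t=\gamma_0$, so every $\gamma_t$ is an embedding. Since
$(t,p)\mapsto(t,\gamma_t(p))$ is a smooth embedding, $g_t(p)$ is smooth in
$(t,p)$. Its velocity is the required $v$. The flow of any other solution
$v$ must be $g_t$, by the uniqueness of $g_t$. The opposite implication was
noted after Eq.(\ref{hel}). \eop

Thus the constancy of the numbers (\ref{hel}) implies that the flux of
every $P\in\ff$ through every surface moving with $v$ is conserved. This is
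the law of general vorticity conservation.

\subsection{The Euler flow}

Let $B$ be the vorticity of a smooth Euler flow on a closed manifold, and
let $U$ be a passive frozen-in field. If the vorticity has no zeros, the
proof of proposition(\ref{generic}) needs to perturb only $U$. So the pair
is rich for an open and dense set of initial values of $U$.

Every relabelling invariant of rich pairs, continuous or not, is then a
function of the constants (\ref{hel}). These constants determine the
helicities of the two fields and their cross helicity, whenever these are
defined. They also determine the topological entropy of the vorticity
field, and the periods and knot types of its closed lines, the knot types
being taken up to diffeomorphism of $D$.

\subsection{The Hamiltonian hierarchy}

The hierarchy of Ref.\cite{gumral} starts from
${\bf U}=\nabla\varphi\times\nabla h$, where $B(\varphi)$ is a nonzero
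constant. Every commutator of $B$ and $U$ then has the form
$\nabla\varphi\times\nabla h_i$. The triple product of three such fields is
zero, while
\[
  {\bf B}\cdot\big((\nabla\varphi\times\nabla h_i)\times
  (\nabla\varphi\times\nabla h_j)\big)
  =B(\varphi)\;\nabla\cdot(h_j\,\nabla\varphi\times\nabla h_i).
\]
So all the integrals (\ref{hel}) of that hierarchy are boundary terms.
Accordingly no point is full, because $P(\varphi)$ is constant for every
$P$ in the algebra. The general helicities become complete when $U$ is
allowed to be a general frozen-in field.

\subsection{Necessity of the hypotheses}

The condition on volumes cannot be dropped. Let $\pi:D'\to D$ be a covering
with $m$ sheets. Lift the fields, and put $\mu'=m^{-1/2}\pi^*\mu$. Then
$H'=H$, while $\vol D'=m^{1/2}\vol D$.

Nor is it enough that the fields of $\ff$ span every tangent space. Two
independent left invariant fields on $SU(2)$ generate $\mathfrak{su}(2)$,
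and their triple products are constant. They descend, together with the
volume form, to the left quotient by any finite subgroup. The helicities
and the volume of the quotient depend only on the order of the subgroup.
The cyclic group of order eight and the quaternion group therefore give
the same helicities and volumes on two manifolds which are not
homeomorphic.

\subsection{Infinitely many invariants are needed}

On a closed manifold, no finite family of continuous functionals separates
the orbits in any nonempty open set of pairs. Indeed, take a rich pair
$(B,U)$ in the set, and a compact ball $K$ inside a flow box of $B$. Every
trajectory of $B$ then contains points outside $K$. Let
$Y_1,\dots,Y_{m+1}$ be independent exact fields supported in $K$. For small
$t\in\mathbb R^{m+1}$, the pairs $(B,U_t)$ with $U_t=U+\sum t_iY_i$ are
rich.

Suppose that a diffeomorphism $g$ takes $(B,U_t)$ to $(B,U_{t'})$. The two
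pairs agree outside $K$. So for $p\notin K$ the point $g(p)$ is a twin of
$p$ for the second pair, and $g(p)=p$. As $g$ commutes with the flow of
$B$, it is the identity, and $t=t'$. Thus different $t$ give different
orbits. By the Borsuk--Ulam theorem, however, any $m$ continuous
functionals take the same values at two antipodal points of a small sphere
$|t|=\mbox{constant}$.

\section{Discussions and conclusions}

We have shown that the general helicities of two generic frozen-in fields
carry all the information which is invariant under particle relabelling.
Together with the total volume, they determine the manifold, its volume
form and both fields. Since $\ff$ is arbitrary in proposition(\ref{main}),
the same criterion applies to any number of fields.

There is a parallel with the invariant theory of matrices. For one matrix
the traces of its powers suffice. For several matrices one needs the traces
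of all words, and these separate the closed orbits under conjugation
\cite{procesi},\cite{raz}. Here commutators take the place of words, and
the helicity takes the place of the trace. The result is consistent with
the uniqueness theorems quoted in the introduction. A single field has no
nonzero commutators. In magnetohydrodynamics the vorticity is not
frozen-in, and the Casimirs of Ref.\cite{kpy2} are invariant under a larger
group.

The result has limits. It does not classify a single vorticity field
without a companion. The diffeomorphism $g$ need not be isotopic to the
identity, except in the situation of proposition(\ref{converse}). For
domains with boundary we obtain $g$ only on the set of full points, which
is generically the interior. Finally, the operator $T$ comes from an
existence argument, and we have no estimate of how closely finitely many
helicities constrain the fields.

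\end{document}
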